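\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\frR}{\mathfrak{r}}
\newcommand{\rb}{\tilde{\beta}}
\newcommand{\lexl}{<_{\mathrm{lex}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\rk}{rk}

\title{Betti Numbers under Partial Algebraic Shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
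We prove that exterior shifting of a simplicial complex by an arbitrary invertible matrix does not decrease any graded Betti number of its Stanley--Reisner ring.
In the top degree this is a conjecture of Della Vecchia--Joswig--Lenzen (2024).
For generic matrices it is one of the conjectured inequalities which go back to Aramova--Herzog--Hibi (1998).
We also determine all matrices which preserve the Betti numbers of every complex, and we do the same for the extremal Betti numbers and for the Cohen--Macaulay property.
In each case the answer is the nonvanishing of explicit minors, over any field.
\end{abstract}

\maketitle

\section{Introduction}

Kalai's exterior algebraic shifting \cite{Kalai02} replaces a simplicial complex $K$ on $n$ vertices by a shifted complex $\Delta(K)$, by means of a generic change of coordinates in the exterior algebra.
Bj\"orner--Kalai \cite{BK} showed that $K$ and $\Delta(K)$ have the same f-vector and the same Betti numbers.
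The construction makes sense for any invertible matrix $g$, and it then yields the \emph{partial shift} $\Delta_g(K)$.
Starting from \cite[Problem~10]{Kalai02}, Della Vecchia--Joswig--Lenzen \cite{DJL} studied the partial shifts by the generic element $\frR(w)$ of the Bruhat cell of a permutation $w$.
Their main topological theorem says that $\Delta_{\frR(w)}(K)$ is a near cone with the Betti numbers of $K$, provided that $w$ lies above the cycle $c_n=(1\ 2\ \ldots\ n)$ in the right weak order.
A computation with the real projective plane shows that this condition is tight for $n=6$ in characteristic zero.
For the remaining permutations they conjectured that the Betti numbers can only go up.

Commutative algebra offers a finer invariant.
The Betti numbers of $K$ are the degree $n$ part of the graded Betti numbers $\beta_{i,j}(K)$ of its Stanley--Reisner ring.
Following the work of Aramova--Herzog--Hibi \cite{AHH98} it has been conjectured that
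\begin{equation}\label{eq:chain}
\beta_{i,j}(K)\ \le\ \beta_{i,j}(\Delta^s(K))\ \le\ \beta_{i,j}(\Delta(K))\ \le\ \beta_{i,j}(\Delta^c(K)) \enspace,
\end{equation}
where $\Delta^s$ is symmetric shifting and $\Delta^c$ is iterated combinatorial shifting; see the introduction of \cite{MH}.
The first inequality was proved in characteristic zero in \cite{AHH00}.
Murai--Hibi \cite{MH} proved the last one, and also $\beta_{i,j}(K)\le\beta_{i,j}(\Delta^c(K))$.
As far as we know, the inequality $\beta_{i,j}(K)\le\beta_{i,j}(\Delta(K))$ has remained open.
It is known that generic shifting preserves the Cohen--Macaulay property, by Kalai \cite{Kalai02}, and the extremal Betti numbers, by Bayer--Charalambous--Popescu \cite{BCP} in the symmetric and Aramova--Herzog \cite{AH} in the exterior case.

We obtain three results, all of them over an arbitrary field.
First, for every complex $K$ and every invertible matrix $g$ we show that
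\[
\beta_{i,j}(K)\ \le\ \beta_{i,j}(\Delta_g(K))\qquad\text{for all $i$ and $j$} \enspace;
\]
this is Theorem~\ref{thm:monotone}.
The case $j=n$ contains the conjecture from \cite{DJL}.
The case of generic $g$ is the missing comparison of $K$ with $\Delta(K)$ in \eqref{eq:chain}, and the case of a combinatorial shift recovers the second theorem of Murai--Hibi.
Second, we replace the sufficient condition of \cite{DJL} by a classification of all matrices.
For $n\ge4$ the operation $\Delta_g$ preserves the Betti numbers of every complex if and only if the first column of $g$ has no zero entry or $\Delta_g$ merely relabels the vertices.
Every other matrix turns some path with three edges into a triangle (Theorem~\ref{thm:betti}).
Third, this is the case $r=1$ of a hierarchy.
Call $g$ \emph{$r$-general} if for each $p\le r$ all $p{\times}p$-minors in its first $p$ columns are nonzero.
Let $1\le r\le n-3$.
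Apart from the relabelings, the $r$-general matrices are precisely those which preserve the Cohen--Macaulay property in dimension $r$, and the $(n-3)$-general matrices are precisely those which preserve all extremal Betti numbers (Theorem~\ref{thm:hierarchy}).
This identifies how much genericity the theorems of Kalai and Aramova--Herzog require.

The new ingredient is Proposition~\ref{prop:interpolation}, which computes $\beta_{i,j}(K)$ from the exterior algebra and $n-j+1$ linear forms in general position.
Unlike a sum over induced subcomplexes, this description is compatible with changes of coordinates.
We combine it with a standard Gr\"obner degeneration, as used for shifting by Murai \cite{Murai} and Nagel--R\"omer--Vinai \cite{NRV}, and with exact sequences in the manner of \cite{AH}.
The middle inequality in \eqref{eq:chain} is not settled here.

The paper proceeds as follows.
Section~\ref{sec:shifting} sets up the notation and introduces $r$-general matrices.
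The inequality for the graded Betti numbers is proved in Section~\ref{sec:graded}.
Section~\ref{sec:corners} gives sufficient conditions for equality, and Section~\ref{sec:converse} shows that they are necessary.
We close with some remarks and questions in Section~\ref{sec:outlook}.

\section{Partial shifting}\label{sec:shifting}

A simplicial complex on $[n]=\{1,\dots,n\}$ is a nonempty family of subsets of $[n]$ which is closed under taking subsets.
We do not require that every element of $[n]$ is a vertex.
The subcomplex induced on $W\subseteq[n]$ is written $K_W$.

Let $\EE$ be a field, and let $V=\EE^n$ be the space of row vectors.
The exterior algebra $\bigwedge V$ has the usual basis $e_\sigma$ for $\sigma\subseteq[n]$.
We write $C_k(K)$ for the span of the $e_\sigma$ with $\sigma\in K$ and $|\sigma|=k$, and $C(K)=\bigoplus_k C_k(K)$.
A matrix $g\in\GL(n,\EE)$ acts on $\bigwedge V$ from the right as an algebra automorphism.
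Thus $g_v=e_vg$ is the $v$th row of $g$, and $g_\sigma=e_\sigma g$ is the row $\sigma$ of a compound matrix of $g$.

Sets of equal cardinality are ordered lexicographically: $\sigma\lexl\tau$ if the least element of their symmetric difference lies in $\sigma$.
For $0\ne u\in\bigwedge^kV$ let $\In(u)$ be the smallest set in the support of $u$.
For a subspace $U\subseteq\bigwedge^kV$ the family $\In(U)=\{\In(u): 0\neq u\in U\}$ has $\dim U$ elements.

\begin{definition}
The \emph{partial shift} of $K$ by $g$ is $\Delta_g(K)\coloneqq\bigcup_k\In(C_k(K)g)$.
\end{definition}

The pivot columns of a matrix are the leading positions of the vectors in its row space, so this agrees with the definition in \cite[\S2]{DJL}.
We use the following facts from \cite[\S\S3 and 6]{DJL}.
The family $\Delta_g(K)$ is a simplicial complex with the f-vector of $K$.
It does not change if $g$ is multiplied on the right by an element of the group $B$ of invertible upper triangular matrices, or if the rows of $g$ are rescaled.
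Clearly it is also unaffected by field extensions, and $K'\subseteq K$ implies $\Delta_g(K')\subseteq\Delta_g(K)$.

Put $\omega(\sigma)\coloneqq-\sum_{v\in\sigma}2^{n-v}$.
For $|\sigma|=|\tau|$ we have $\sigma\lexl\tau$ if and only if $\omega(\sigma)<\omega(\tau)$.
Since $\omega$ is additive, nonzero homogeneous elements $u,u'$ satisfy
\begin{equation}\label{eq:product}
u\wedge u'\ne0\quad\text{and}\quad\In(u\wedge u')=\In(u)\cup\In(u')\qquad\text{whenever }\In(u)\cap\In(u')=\emptyset \enspace.
\end{equation}

\subsection*{Betti numbers}
Let $\rb_s(K)$ be the dimension of the $s$th reduced homology of $K$ over $\EE$.
It only depends on the characteristic.
By Hochster's formula \cite[Theorem~5.5.1]{BH} the graded Betti numbers of the Stanley--Reisner ring $\EE[x_1,\dots,x_n]/I_K$ are
\begin{equation}\label{eq:hochster}
\beta_{i,i+k}(K)\ =\ \sum_{|W|=i+k}\rb_{k-1}(K_W) \enspace.
\end{equation}
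In particular, $\beta_{n-k,n}(K)=\rb_{k-1}(K)$.
The numbers $\beta_{0,k}(K)$ do not depend on $K$, and $\beta_{i,i}(K)$ only depends on the number of vertices.
The \emph{regularity} of $K$ is the largest $k$ for which some $\beta_{i,i+k}(K)$ is nonzero.
The \emph{depth} of $K$ is $n$ minus the largest such $i$.
It is at most $\dim K+1$, and $K$ is \emph{Cohen--Macaulay} if equality holds.

\begin{example}\label{exmp:path}
Let $n=4$, and let $g$ have the rows $e_1+e_2$, $e_1$, $e_3$, $e_4$.
By \eqref{eq:product} the path $K$ with edges $13$, $34$, $24$ is shifted to the graph with edges $13$, $34$, $14$ and the isolated vertex $2$.
Apart from $\beta_{0,0}$, the nonzero graded Betti numbers of $K$ are $\beta_{1,2}=3$ and $\beta_{2,3}=2$.
Those of $\Delta_g(K)$ are $\beta_{1,2}=\beta_{2,3}=3$ and $\beta_{1,3}=\beta_{2,4}=\beta_{3,4}=1$.
\end{example}

A complex on at most three elements is determined up to isomorphism by its f-vector.
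So nothing can happen for $n\le 3$, and from now on we assume $n\ge4$.

\subsection*{Flag minors}
A \emph{flag minor of order $p$} of $g$ is the determinant formed from the first $p$ columns and any $p$ rows.

\begin{definition}
The matrix $g\in\GL(n,\EE)$ is \emph{$r$-general} if none of its flag minors of order at most $r$ vanishes.
It is \emph{trivial} if $g=wb$ for a permutation matrix $w$ and $b\in B$.
It is \emph{mixed} if it is neither trivial nor $1$-general.
\end{definition}

Shifting by a trivial matrix only relabels the vertices.
Let $\lambda_g(v)$ be the position of the first nonzero entry in the row $g_v$.
Then $g$ is trivial if and only if $\lambda_g$ is injective, and $g$ is $1$-general if and only if $\lambda_g$ is constant.

As in \cite[\S3]{DJL}, permutations $w\in\Sym_n$ act on the right.
The matrix $\frR(w)$ has a one in position $(i,i\cdot w)$, an indeterminate $x_{ij}$ in position $(i,j\cdot w)$ whenever $i<j$ and $i\cdot w>j\cdot w$, and zeros elsewhere.
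Here the $x_{ij}\in\EE$ are algebraically independent over a subfield $\FF$.

\begin{lemma}\label{lem:perm}
The matrix $\frR(w)$ is trivial if and only if $w$ is the identity.
It is $r$-general if and only if $(n+1-l)\cdot w=l$ for all $l\le r$.
\end{lemma}

\begin{proof}
We have $\lambda_{\frR(w)}(i)=\min\{j\cdot w: j\ge i\}$.
This is injective precisely if $w$ has no descent.

Column $l$ has a one in row $m_l\coloneqq l\cdot w^{-1}$ and zeros below.
If $p$ is the least index with $m_p\ne n+1-p$, then $m_p<n+1-p$, and the flag minor on the last $p$ rows vanishes.
Now suppose $m_l=n+1-l$ for all $l\le r$.
Then each of the first $r$ columns has indeterminates in all rows above its one.
After scaling these columns by new indeterminates, their nonzero entries are algebraically independent, so the terms of a minor cannot cancel.
The flag minor on the rows $i_1>\dots>i_p$, where $p\le r$, has a nonzero term at the positions $(i_l,l)$, because $i_l\le n+1-l$.
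\end{proof}

The inversions of $c_n$ are the pairs $(i,n)$ with $i<n$.
Hence $\frR(w)$ is $1$-general if and only if $w\ge c_n$ in the right weak order.

\section{Graded Betti numbers}\label{sec:graded}

Formula \eqref{eq:hochster} refers to the coordinate subspaces of $V$, and a change of coordinates does not respect these.
So we first rewrite it.

\subsection*{A Koszul complex}
Let $a$ be an $n{\times}p$-matrix over $\EE$, and let $R=\EE[y_1,\dots,y_p]$ with its standard grading.
We read the rows of $a$ as linear forms $\ell_v=\sum_l a_{vl}y_l$.
The Koszul differential $\partial_a$ on $\bigwedge V\otimes R$ is the $R$-linear antiderivation with $\partial_a(e_v)=\ell_v$.
That is, for $\sigma=\{v_1<\dots<v_k\}$,
\[
\partial_a(e_\sigma\otimes h)\ =\ \sum_{s=1}^k(-1)^{s-1}\,e_{\sigma\setminus v_s}\otimes\ell_{v_s}h \enspace.
\]
For an invertible matrix $g$ we have
\begin{equation}\label{eq:equivariant}
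\partial_a(ug)\ =\ (\partial_{ga}u)\,g \enspace,
\end{equation}
as it suffices to check this for $u\in V$.
If $K$ is a simplicial complex, then $C(K)\otimes R$ is a subcomplex.
We denote its homology at $C_k(K)\otimes R_d$ by $H_{k,d}(K;a)$.
The differential lowers $k$ and raises $d$ by one, so it preserves the total degree $k+d$.

\begin{proposition}\label{prop:interpolation}
Let $1\le j\le n$ and $p=n-j+1$, and suppose that all $p{\times}p$-minors of $a$ are nonzero.
Then the total degree $j$ part of $(C(K)\otimes R,\partial_a)$ is isomorphic to the direct sum of the augmented chain complexes of the $K_W$ with $|W|=j$.
In particular,
\[
\dim H_{k,j-k}(K;a)\ =\ \beta_{j-k,j}(K)\qquad\text{for }0\le k\le j \enspace.
\]
\end{proposition}

\begin{proof}
For $A\subseteq[n]$ write $\ell_A=\prod_{v\in A}\ell_v$.
Fix a set $\sigma$ of cardinality $k\le j$.
We claim that the products $\ell_{W\setminus\sigma}$, where $\sigma\subseteq W$ and $|W|=j$, form a basis of $R_{j-k}$.

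The complement of a $j$-set $W$ has $p-1$ elements.
So there is a point $0\ne z_W\in\EE^p$ with $\ell_v(z_W)=0$ for all $v\notin W$.
Any $p$ of the forms are linearly independent, whence $\ell_v(z_W)\ne0$ for all $v\in W$.
For $j$-sets $W,W'\supseteq\sigma$ it follows that $\ell_{W'\setminus\sigma}(z_W)\ne0$ if and only if $W'=W$.
Therefore the products are linearly independent.
Their number is $\binom{n-k}{j-k}=\binom{p-1+j-k}{j-k}=\dim R_{j-k}$, which proves the claim.

Consequently, the total degree $j$ part has the basis $[\sigma,W]\coloneqq e_\sigma\otimes\ell_{W\setminus\sigma}$, where $|W|=j$ and $\sigma\in K_W$.
In this basis
\[
\partial_a[\sigma,W]\ =\ \sum_{s=1}^k(-1)^{s-1}[\sigma\setminus v_s,W] \enspace,
\]
which is the simplicial boundary in $K_W$.
The last assertion follows from \eqref{eq:hochster}.
\end{proof}

\begin{remark}
The complex $C(K)\otimes R$ is dual to the Cartan complex of the exterior face ring with respect to the columns of $a$.
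For generic $a$ its homology underlies the Cartan--Betti numbers of Nagel--R\"omer--Vinai \cite{NRV}, who showed that these do not decrease on passing to a generic initial ideal.
The case $p=1$ of Proposition~\ref{prop:interpolation} is the weighted boundary operator of \cite{BK}.
The basis in the proof is familiar from multivariate Lagrange interpolation; see Chung--Yao \cite{CY}.
\end{remark}

\subsection*{Degeneration}
Let
\[
\rho_{k,j}(K)\ \coloneqq\ \sum_{|W|=j}\rk\bigl(\partial\colon C_k(K_W)\to C_{k-1}(K_W)\bigr) \enspace,
\]
where $\partial$ is the simplicial boundary map.
A face of cardinality $k$ lies in $\binom{n-k}{j-k}$ sets of cardinality $j$.
Hence
\begin{equation}\label{eq:betti-rank}
\beta_{j-k,j}(K)\ =\ \tbinom{n-k}{j-k}\dim C_k(K)-\rho_{k,j}(K)-\rho_{k+1,j}(K) \enspace.
\end{equation}

\begin{theorem}\label{thm:monotone}
Let $K$ be a simplicial complex on $[n]$, and let $g\in\GL(n,\EE)$.
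Then for all $i$, $j$ and $k$ we have
\[
\rho_{k,j}(K)\ \ge\ \rho_{k,j}(\Delta_g(K))\qquad\text{and}\qquad\beta_{i,j}(K)\ \le\ \beta_{i,j}(\Delta_g(K)) \enspace.
\]
\end{theorem}

\begin{proof}
Put $L=\Delta_g(K)$.
Since $K$ and $L$ have the same f-vector, by \eqref{eq:betti-rank} it suffices to prove the first inequality.
We may assume $1\le k\le j\le n$.
Let $p=n-j+1$, let $a$ be an $n{\times}p$-matrix of new indeterminates, and let $t$ be one more indeterminate.
We extend scalars to $\EE(a,t)$.

The space $C_k(K)g$ has a basis
\[
u_\sigma\ =\ e_\sigma+\sum_{\sigma\lexl\tau}c_{\sigma\tau}e_\tau\qquad(\sigma\in L,\ |\sigma|=k)
\]
with $c_{\sigma\tau}\in\EE$.
Let $D$ be the diagonal matrix with the entries $t^{\omega(\{v\})}$ for $v\in[n]$.
Then the elements
\[
u_\sigma(t)\ \coloneqq\ t^{-\omega(\sigma)}u_\sigma D\ =\ e_\sigma+\sum_{\sigma\lexl\tau}c_{\sigma\tau}\,t^{\omega(\tau)-\omega(\sigma)}e_\tau
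\]
form a basis of $C_k(K)gD$.
They are polynomial in $t$, and $u_\sigma(0)=e_\sigma$.
Let $M(t)$ be the matrix of
\[
\partial_a\colon\ C_k(K)gD\otimes R_{j-k}\ \longrightarrow\ \textstyle\bigwedge^{k-1}V\otimes R_{j-k+1}
\]
with respect to the $u_\sigma(t)$, the standard basis of $\bigwedge^{k-1}V$ and the monomials of $R$.
Its entries lie in $\EE(a)[t]$, so $\rk M(t)\ge\rk M(0)$.

Now $M(0)$ represents $\partial_a$ on $C_k(L)\otimes R_{j-k}$.
By Proposition~\ref{prop:interpolation} its rank is $\rho_{k,j}(L)$.
By \eqref{eq:equivariant} the rank of $M(t)$ is the rank of $\partial_{gDa}$ on $C_k(K)\otimes R_{j-k}$.
The substitution $a\mapsto gDa$ is linear and invertible over $\EE(t)$, so all maximal minors of $gDa$ are nonzero.
Applying Proposition~\ref{prop:interpolation} once more gives $\rk M(t)=\rho_{k,j}(K)$.
\end{proof}

\begin{corollary}\label{cor:monotone}
No partial shift decreases a Betti number $\rb_s$ or the regularity, and no partial shift increases the depth.
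In every characteristic we have $\beta_{i,j}(K)\le\beta_{i,j}(\Delta(K))$ for all $i$ and $j$.
\end{corollary}

For $g=\frR(w)$ the statement on $\rb_s$ is the first conjecture in \cite[\S7]{DJL}.
That special case can also be deduced from a theorem of Murai, recalled in Section~\ref{sec:outlook}, by arguing as in \cite[Lemma~3.1]{MH}.
Such an argument passes to full shifts, and these change the Betti numbers of degree $j<n$ in general.
Each combinatorial shift is a partial shift by \cite[\S4]{DJL}, so Theorem~\ref{thm:monotone} also contains \cite[Theorem~3.4]{MH}.

\begin{remark}[Pairs of complexes]
Let $K'\subseteq K$ be a subcomplex.
Consider the map $(u,u')\mapsto\partial_au+u'$ on $(C_k(K)\otimes R_{j-k})\oplus(C_{k-1}(K')\otimes R_{j-k+1})$.
By the proof of Proposition~\ref{prop:interpolation}, its rank is the dimension of the second summand plus the sum of the ranks of the relative boundary maps of the pairs $(K_W,K'_W)$.
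Degenerating both summands as above shows that $\sum_{|W|=j}\dim H_s(K_W,K'_W)$ does not decrease if $\Delta_g$ is applied to both complexes.
For generic $g$ and $j=n$ this is a theorem of Duval \cite{Duval}.
\end{remark}

\section{Near cones and extremal Betti numbers}\label{sec:corners}

We now bound the graded Betti numbers of a partial shift from above.
For a complex $L$ on $[n]$ and $q\in[n]$ let
\[
\alpha_{q,k}(L)\ \coloneqq\ \bigl|\{\sigma\in L:\ |\sigma|=k,\ \sigma\cap[q]=\emptyset,\ \sigma\cup\{q\}\notin L\}\bigr| \enspace.
\]
For full shifts these numbers are closely related to the exterior generic annihilator numbers of K\"ampf--Kubitzke \cite{KK}.

\subsection*{Near cones}
A complex $L$ is a \emph{near cone} if $(\sigma\setminus v)\cup\{1\}\in L$ whenever $1\notin\sigma\in L$ and $v\in\sigma$.

\begin{lemma}\label{lem:star}
Let $i\ge1$, $k\geq0$ and $q\le n-i-k+1$.
The sets $W$ with $\min W=q$ contribute at most $\binom{n-q-k}{i-1}\alpha_{q,k}(L)$ to the sum \eqref{eq:hochster} for $L$.
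Hence
\begin{equation}\label{eq:star}
\beta_{i,i+k}(L)\ \le\ A_{i,k}(L)\ \coloneqq\ \sum_{q=1}^{n-i-k+1}\binom{n-q-k}{i-1}\alpha_{q,k}(L) \enspace.
\end{equation}
Moreover, $\rb_{k-1}(L)\le\alpha_{1,k}(L)$, with equality for all $k$ if and only if $L$ is a near cone.
\end{lemma}

\begin{proof}
Let $\min W=q$.
The faces $\sigma$ of $L_W$ with $\sigma\cup\{q\}\in L$ span an acyclic subcomplex of the augmented chain complex; it is zero if $q$ is not a vertex.
The quotient computes the reduced homology of $L_W$.
Its basis in cardinality $k$ consists of the faces in $W$ which are counted by $\alpha_{q,k}(L)$.
Each face counted by $\alpha_{q,k}(L)$ lies in $\binom{n-q-k}{i-1}$ sets of cardinality $i+k$ with minimum $q$.
This proves the first claim.
For $W=[n]$ we get $\rb_{k-1}(L)\le\alpha_{1,k}(L)$, with equality for all $k$ if and only if the differential of the quotient is zero.
The latter is the near cone condition.
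\end{proof}

Fix $K$ and $g$, and put $L=\Delta_g(K)$.
For $0\le q\le n$ let $a^q$ consist of the first $q$ columns of $g$, and abbreviate $H^q_{k,d}\coloneqq H_{k,d}(K;a^q)$.
Note that $H^0_{k,d}=0$ for $d\ge1$.
Multiplication by $y_q$ is injective on $C(K)\otimes\EE[y_1,\dots,y_q]$, and its cokernel is the complex which belongs to $a^{q-1}$.
We obtain the exact sequence
\begin{equation}\label{eq:les}
H^q_{k+1,d-1}\xrightarrow{\ y_q\ }H^q_{k+1,d}\longrightarrow H^{q-1}_{k+1,d}\longrightarrow H^q_{k,d}\xrightarrow{\ y_q\ }H^q_{k,d+1} \enspace.
\end{equation}

\begin{lemma}\label{lem:alpha}
The dimension of $H^q_{k,0}$ is the number $m_{q,k}$ of faces of $L$ of cardinality $k$ which are disjoint from $[q]$.
For $q\ge1$ the rank of $y_q\colon H^q_{k,0}\to H^q_{k,1}$ equals $\alpha_{q,k}(L)$.
\end{lemma}

\begin{proof}
There are no boundaries for $d=0$, so $H^q_{k,0}$ is the kernel of $\partial_{a^q}$ on $C_k(K)$.
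We have $a^q=g\epsilon$, where $\epsilon$ consists of the first $q$ columns of the identity matrix.
By \eqref{eq:equivariant}, an element $u$ lies in that kernel if and only if $\partial_\epsilon(ug)=0$.
This means that no set in the support of $ug$ meets $[q]$.
The sets which meet $[q]$ form an initial segment of the lexicographic order, and the first claim follows.

For $d=0$ the first term of \eqref{eq:les} vanishes.
So the rank in question is $m_{q,k}-(m_{q-1,k+1}-m_{q,k+1})$.
The term in parentheses counts the faces of cardinality $k+1$ with minimum $q$.
Deleting $q$ maps these bijectively onto the faces which are counted by $m_{q,k}$ but not by $\alpha_{q,k}(L)$.
\end{proof}

This already decides, for each individual complex, when the conclusion of the main theorem of \cite{DJL} holds.
The answer only depends on the first column.

\begin{proposition}\label{prop:near-cone}
Let $h_k$ be the dimension of the homology of $C(K)$ at $C_k(K)$ with respect to the weighted boundary map $e_\sigma\mapsto\sum_s(-1)^{s-1}g_{v_s1}\,e_{\sigma\setminus v_s}$.
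Then
\[
\rb_{k-1}(K)\ \le\ \rb_{k-1}(\Delta_g(K))\ \le\ h_k \enspace.
\]
The partial shift $\Delta_g(K)$ is a near cone with the Betti numbers of $K$ if and only if $h_k=\rb_{k-1}(K)$ for all $k$.
This is always the case if $g$ is $1$-general.
\end{proposition}

\begin{proof}
The map $y_1\colon H^1_{k,0}\to H^1_{k,1}$ is the projection from the weighted cycles onto the weighted homology.
So $\alpha_{1,k}(L)=h_k$ by Lemma~\ref{lem:alpha}.
The first two claims now follow from Theorem~\ref{thm:monotone} and Lemma~\ref{lem:star}.
If $g$ is $1$-general, we may scale its rows such that all weights are one.
\end{proof}

\subsection*{Corners}
The next lemma is the analogue for the later columns.

\begin{lemma}\label{lem:key}
Let $i\ge1$, $k\ge0$ and $p=n-i-k+1\ge1$.
Suppose that $g$ is $p$-general and that $\beta_{i,i+k'}(K)=0$ for all $k'>k$.
Then $\alpha_{p,k}(\Delta_g(K))\le\beta_{i,i+k}(K)$.
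\end{lemma}

\begin{proof}
For $0\le q\le p$ put $k_q=k+p-q$, so that $i+k_q=n-q+1$.
We show by induction on $q=1,\dots,p$ that
\begin{equation}\label{eq:induction}
\dim H^q_{k_q,d}\ \le\ \beta_{i,i+k_q}(K)\qquad\text{for }1\le d\le i \enspace.
\end{equation}
First note that $H^{q-1}_{k_q+1,d}=0$ for $1\le d\le i$.
For $q=1$ this is clear.
For $q>1$ it follows from the induction hypothesis, because $k_q+1=k_{q-1}>k$.
By \eqref{eq:les} we get injections
\[
H^q_{k_q,1}\hookrightarrow H^q_{k_q,2}\hookrightarrow\dots\hookrightarrow H^q_{k_q,i} \enspace.
\]
All maximal minors of $a^q$ are nonzero.
So the last space has dimension $\beta_{i,i+k_q}(K)$ by Proposition~\ref{prop:interpolation}, which proves \eqref{eq:induction}.
Finally, Lemma~\ref{lem:alpha} gives $\alpha_{p,k}(L)\le\dim H^p_{k,1}\le\beta_{i,i+k}(K)$.
\end{proof}

Let $Q(i,k)$ be the set of pairs $(i',k')$ with $i'\ge i$ and $k'\ge k$.
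We call $(i,k)$ a \emph{corner} of $K$ if $\beta_{i',i'+k'}(K)=0$ for all $(i',k')\in Q(i,k)$ other than $(i,k)$ itself.
If, in addition, $\beta_{i,i+k}(K)\ne0$, then this is an \emph{extremal Betti number} in the sense of \cite{BCP}.
Every pair with $i+k=n$ is a corner.

\begin{theorem}\label{thm:corner}
Let $(i,k)$ be a corner of $K$ with $i\ge1$ and $j\coloneqq i+k\le n$.
If $g$ is $\min(n-j+1,\,n-3)$-general, then
\[
\beta_{i',i'+k'}(\Delta_g(K))\ =\ \beta_{i',i'+k'}(K)\qquad\text{for all }(i',k')\in Q(i,k) \enspace.
\]
\end{theorem}

\begin{proof}
Let $(i',k')\in Q(i,k)$ with $i'+k'\le n$.
By Theorem~\ref{thm:monotone} we only need to show $\beta_{i',i'+k'}(L)\le\beta_{i',i'+k'}(K)$.

Suppose first that $g$ is $(n-j+1)$-general.
For $1\le q\le n-i'-k'+1$ put $i''=n-q-k'+1\ge i'$.
Since $(i,k)$ is a corner and $q\le n-j+1$, Lemma~\ref{lem:key} applies to $(i'',k')$.
It gives $\alpha_{q,k'}(L)\le\beta_{i'',i''+k'}(K)$, and the right hand side vanishes if $i''>i'$.
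So only the last term of $A_{i',k'}(L)$ can be nonzero, and its coefficient is one.
We conclude that
\begin{equation}\label{eq:A}
A_{i',k'}(L)\ \le\ \beta_{i',i'+k'}(K) \enspace,
\end{equation}
and \eqref{eq:star} finishes this case.

Now suppose that $g$ is $(n-3)$-general.
Replace the last three columns of $g$ by new indeterminates.
The resulting matrix $g'$ is $n$-general, as one sees by expanding each new flag minor along its last column.
So \eqref{eq:A} holds for $L'=\Delta_{g'}(K)$.
By Lemma~\ref{lem:alpha} the numbers $m_{q,\bullet}$ and $\alpha_{q,\bullet}$ for $q\le n-3$ are the same for $L$ and $L'$.
In particular, for $X=\{n-2,n-1,n\}$ the complexes $L_X$ and $L'_X$ have the same f-vector, and thus they are isomorphic.
We split the sum \eqref{eq:hochster} for $L$ into two parts and use Lemma~\ref{lem:star}.
The sets $W\not\subseteq X$ contribute at most the terms of $A_{i',k'}(L')$ with $q\le n-3$.
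The sets $W\subseteq X$ contribute as much as they do for $L'$, which is at most the sum of the remaining terms.
Hence $\beta_{i',i'+k'}(L)\le A_{i',k'}(L')\le\beta_{i',i'+k'}(K)$.
\end{proof}

\begin{corollary}\label{cor:CM}
Let $1\le r\le n-1$, and let $g$ be $r$-general.
\begin{enumerate}
\item If $K$ has depth at least $r+1$, then so has $\Delta_g(K)$.
In particular, an $r$-dimensional complex is Cohen--Macaulay if and only if its partial shift by $g$ is.
\item If $r\geq n-3$, then $K$ and $\Delta_g(K)$ have the same extremal Betti numbers in the same positions.
Hence they have the same depth and the same regularity.
\end{enumerate}
\end{corollary}

\begin{proof}
The depth of $K$ is at least $r+1$ if and only if $\beta_{i,i+k}(K)=0$ for all $i\ge n-r$ and all $k$.
For $k=0$ this only depends on the number of vertices.
For $k\ge1$ apply Theorem~\ref{thm:corner} to the corner $(n-r,1)$.
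Together with Corollary~\ref{cor:monotone} this proves (1).

By Theorem~\ref{thm:monotone} every corner of $\Delta_g(K)$ is a corner of $K$.
So Theorem~\ref{thm:corner} proves (2) for the positions with $i\ge1$.
An extremal Betti number with $i=0$ only occurs for the full simplex, which is its own shift.
\end{proof}

The restriction to corners cannot be dropped, even for generic matrices.
The $4$-cycle has $\beta_{1,3}=0$, while its full shift has the edges $12$, $13$, $14$, $23$ and thus $\beta_{1,3}=1$.

\begin{example}
Kalai asked about shifting by the Vandermonde matrix $(x_l^{\,v})_{v,l\in[n]}$ with indeterminates $x_1,\dots,x_n$.
An example in \cite[\S3]{DJL} shows that this operation differs from $\Delta_{\frR(w)}$ for every $w$.
Yet each flag minor of that matrix is a signed sum of distinct monomials, so the matrix is $n$-general.
Therefore it preserves the Betti numbers, all extremal Betti numbers and the Cohen--Macaulay property.
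The same holds for $(t_v^{\,l-1})_{v,l\in[n]}$, where $t_1,\dots,t_n$ are any distinct elements of $\EE$.
\end{example}

\section{Classification of the matrices}\label{sec:converse}

In this section we show that the hypotheses from Section~\ref{sec:corners} are necessary.
All counterexamples are derived from the phenomenon in Example~\ref{exmp:path}.

\subsection*{Paths and triangles}
We identify $\In(u)$ for $u\in V$ with the leading position of $u$.
The following observation is used twice.
\begin{equation}\label{eq:ultra}
\text{If three nonzero vectors sum to zero, two of them have the same leading position.}
\end{equation}

\begin{lemma}\label{lem:path}
If $g$ is mixed, then there is a path with three edges whose partial shift by $g$ contains the three edges of a triangle.
\end{lemma}

\begin{proof}
Scale the rows such that their leading entries are one.
Choose two rows with the same value of $\lambda_g$, a third row with a different value, and any fourth row.
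On these four rows the values of $\lambda_g$ occur with multiplicities $(2,1,1)$, $(2,2)$ or $(3,1)$.
In each case we order the rows as $u_1,u_2,u_3,u_4$ such that the span $U$ of $u_1\wedge u_2$, $u_2\wedge u_3$ and $u_3\wedge u_4$ has the leading sets $\{x,y\}$, $\{x,z\}$ and $\{y,z\}$, for distinct $x,y,z$.
We use \eqref{eq:product} throughout.

\emph{Multiplicities $(2,1,1)$.}
Let $\In(u_1)=\In(u_4)=x$, $\In(u_2)=y$ and $\In(u_3)=z$.
Then the three generators of $U$ have the required leading sets.

\emph{Multiplicities $(2,2)$.}
Let $\In(u_1)=\In(u_4)=x<z=\In(u_2)=\In(u_3)$, and put $y=\In(u_2-u_3)>z$.
Then $u_1\wedge u_2$ has the leading set $\{x,z\}$, and $u_2\wedge u_3=(u_2-u_3)\wedge u_3$ has the leading set $\{y,z\}$.
The element $u_1\wedge u_2-u_4\wedge u_3$ equals $e_x\wedge(u_2-u_3)$ plus terms in which all indices exceed $x$.
So its leading set is $\{x,y\}$.

\emph{Multiplicities $(3,1)$.}
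Let $u_3$ be the single row, with leading position $z$, and let $x$ be the leading position of the others.
Let $\pi(u)$ be obtained from $u\in V$ by subtracting the multiple of $u_3$ which clears the coordinate $z$.
The differences of the other three rows have nonzero images under $\pi$.
By \eqref{eq:ultra} we can order these rows such that $\pi(u_1-u_2)$ and $\pi(u_4-u_2)$ have the same leading position $y$.
Clearly $y\ne z$.
The differences vanish in all positions up to $x$, and $\pi$ can only change them if $z>x$; hence $y>x$.
Now $U$ contains $u_2\wedge\pi(u_1-u_2)$, $u_2\wedge u_3$ and $u_3\wedge\pi(u_4-u_2)$.
Their leading sets are $\{x,y\}$, $\{x,z\}$ and $\{y,z\}$.
\end{proof}

\subsection*{Restrictions, cones and duals}
Submatrices keep the labels of their rows and columns.
So an invertible matrix with rows $W$ and columns $W'$ shifts complexes on $W$ to complexes on $W'$.
For $W\subseteq[n]$ let $g[W]$ be the invertible submatrix formed by the rows $W$ and their pivot columns.
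For $v\in[n]$ and $l=\lambda_g(v)$ we obtain $g/v$ as follows: clear column $l$ by subtracting multiples of $g_v$ from the other rows, then delete row $v$ and column $l$.
We write $*$ for the join, and $K^\vee=\{[n]\setminus\sigma:\sigma\notin K\}$ for the Alexander dual of $K\neq2^{[n]}$.
For generic matrices the following rules are well known; see \cite{Kalai02,HT}.

\begin{lemma}\label{lem:operations}
Let $g\in\GL(n,\EE)$.
\begin{enumerate}
\item If $K$ is a complex on $W$, then $\Delta_g(K)=\Delta_{g[W]}(K)$.
\item If $K$ is a complex on $[n]\setminus v$ and $l=\lambda_g(v)$, then $\Delta_g(v*K)=l*\Delta_{g/v}(K)$.
\item We have $\Delta_g(K^\vee)=\Delta_g(K)^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
Within the rows $W$, each nonpivot column is a combination of earlier pivot columns.
So these columns can be cleared by multiplying with an element of $B$, which proves (1).

For (2) let $g'_s=g_s-(g_{sl}/g_{vl})g_v$ for $s\ne v$, and let $g'_\sigma$ be the corresponding exterior products.
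For $\sigma\in K$ the difference $g'_\sigma-g_\sigma$ is a combination of the elements $g_v\wedge g_{\sigma\setminus s}$.
Hence $g'_\sigma$ and $g_v\wedge g'_\sigma$ lie in $C(v*K)g$.
By \eqref{eq:product} the left hand side of (2) contains the right hand side, and both have $2|K|$ faces.

For (3) note that $C_k(K)\wedge C_{n-k}(K^\vee)=0$, and this persists after applying $g$.
By \eqref{eq:product} no face of $\Delta_g(K)$ is the complement of a face of $\Delta_g(K^\vee)$.
So $\Delta_g(K^\vee)\subseteq\Delta_g(K)^\vee$, and the cardinalities agree.
\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $g$ be mixed, and let $1\le s\le n-3$.
Then there is an acyclic $s$-dimensional Cohen--Macaulay complex $K$ such that $\rb_{s-1}(\Delta_g(K))$ and $\rb_s(\Delta_g(K))$ are nonzero.
\end{lemma}

\begin{proof}
Extend the path from Lemma~\ref{lem:path} to a tree $\Gamma$ on a set $W$ of $s+3$ vertices.
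The graph $\Delta_g(\Gamma)$ has $s+3$ vertices and $s+2$ edges, and it contains a triangle.
So its Betti numbers $\rb_0$ and $\rb_1$ are nonzero.

Let $K$ be the Alexander dual of $\Gamma$ on the ground set $W$.
Its facets are the complements of the nonedges of $\Gamma$, so $\dim K=s$.
By \eqref{eq:hochster} the ideal $I_\Gamma$ has a linear resolution.
The Eagon--Reiner theorem \cite{ER} says that this is equivalent to $K$ being Cohen--Macaulay.
By Lemma~\ref{lem:operations}, applied to $g[W]$, the complex $\Delta_g(K)$ is the Alexander dual of $\Delta_g(\Gamma)$ on its vertex set.
On $s+3$ elements Alexander duality exchanges $\rb_d$ and $\rb_{s-d}$, and the remaining claims follow.
\end{proof}

\begin{theorem}\label{thm:betti}
Let $n\ge4$ and $0\le s\le n-3$.
For $g\in\GL(n,\EE)$ the following are equivalent.
\begin{enumerate}
\item The matrix $g$ is trivial, or its first column has no zero entry.
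\item For every complex $K$ on $[n]$, the partial shift $\Delta_g(K)$ has the Betti numbers of $K$.
\item For every complex $K$ on $[n]$ we have $\rb_s(\Delta_g(K))=\rb_s(K)$.
\item No path with three edges is shifted to a graph which contains a triangle.
\end{enumerate}
Moreover, $\Delta_g(K)$ is a near cone for every $K$ if and only if the first column of $g$ has no zero entry.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:near-cone} shows that (1) implies (2), and (2) implies both (3) and (4).
If (1) fails, then $g$ is mixed.
Then (3) fails by Lemma~\ref{lem:acyclic}, applied with $\max(s,1)$, and (4) fails by Lemma~\ref{lem:path}.
For the last claim it remains to note that a single vertex $v$ is shifted to the single vertex $\lambda_g(v)$.
This is a near cone only if $\lambda_g(v)=1$.
\end{proof}

\subsection*{Higher flag minors}
Taking cones reduces a vanishing flag minor to a zero in the first column.
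We need to make sure that the matrix does not become trivial on the way.

\begin{lemma}\label{lem:reduction}
Let $1\le r\le n-3$, and suppose that $g$ is neither trivial nor $r$-general.
Then there are sets $T,T'\subseteq[n]$ with $|T|=|T'|\le r-1$ and a mixed matrix $h$, with rows $[n]\setminus T$ and columns $[n]\setminus T'$, such that
\[
\Delta_g(2^T*K)\ =\ 2^{T'}*\Delta_h(K)\qquad\text{for every complex $K$ on }[n]\setminus T \enspace.
\]
\end{lemma}

\begin{proof}
Let $p\le r$ be the least order of a vanishing flag minor.
If $p=1$, take $h=g$.
Otherwise we scale the rows such that the first column consists of ones.
Then $g/v$ has the rows $g_s-g_v$ with the first coordinate deleted.
Up to sign, its flag minors are the flag minors of $g$ which involve row $v$.
By induction on $r$ and Lemma~\ref{lem:operations}(2) it suffices to find $v$ such that $g/v$ is neither trivial nor $(p-1)$-general.

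If $p\ge3$, let $v$ be any row of a vanishing flag minor of order $p$.
Then $g/v$ is not $(p-1)$-general.
It is $1$-general and hence not trivial.

If $p=2$, some value occurs more than once in the second column.
Let $Y$ be the set of rows in which it occurs; note that $Y\ne[n]$ since $g$ is invertible.
For $v\in Y$ the matrix $g/v$ is not $1$-general.
If $|Y|=2$, then at least two rows of $g/v$ have a nonzero first entry, so $g/v$ is not trivial.
If $|Y|\ge3$, then \eqref{eq:ultra} yields distinct $v,s,s'\in Y$ with $\In(g_s-g_v)=\In(g_{s'}-g_v)$.
For this choice of $v$ the matrix $g/v$ is again not trivial.
\end{proof}

\begin{theorem}\label{thm:hierarchy}
Let $1\le r\le n-3$.
For $g\in\GL(n,\EE)$ the following are equivalent.
\begin{enumerate}
\item The matrix $g$ is trivial or $r$-general.
\item For every complex $K$ on $[n]$ and every corner $(i,k)$ of $K$ with $i+k=n-r+1$ we have $\beta_{i,i+k}(\Delta_g(K))=\beta_{i,i+k}(K)$.
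\item Every $r$-dimensional Cohen--Macaulay complex on $[n]$ is shifted to a Cohen--Macaulay complex.
\end{enumerate}
For $r=n-3$ each of the following is equivalent to these conditions as well: $\Delta_g$ preserves the extremal Betti numbers of all complexes; it preserves the regularity of all complexes; it preserves the depth of all complexes.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:corner} and Corollary~\ref{cor:CM}, condition (1) implies all the others.
Suppose that (1) fails, and take $T$, $T'$ and $h$ from Lemma~\ref{lem:reduction}.
The size of $h$ is $m=n-|T|\ge n-r+1\ge4$.

Extend the path from Lemma~\ref{lem:path} for $h$ to a tree $\Gamma$ with vertex set $[n]\setminus T$, and let $K=2^T*\Gamma$.
Each induced subcomplex of $K$ is a cone or a forest.
So $K$ has regularity one, and $(n-r-1,2)$ is a corner with Betti number zero.
On the other hand, $\Delta_g(K)$ induces the graph $\Delta_h(\Gamma)$ on $[n]\setminus T'$.
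Any $n-r+1$ vertices of this graph which include the triangle induce a subgraph with $\rb_1\ne0$.
Hence (2) fails.
The regularity increases too, so the extremal Betti numbers are not preserved.

Next let $s=r-|T|$, which satisfies $1\le s\le m-3$.
Let $K_0$ be the complex from Lemma~\ref{lem:acyclic} for $h$ and $s$.
Then $2^T*K_0$ is Cohen--Macaulay of dimension $r$.
In its partial shift the link of $T'$ is $\Delta_h(K_0)$, which has dimension $s$ and $\rb_{s-1}\ne0$.
Reisner's criterion \cite[Corollary~5.3.9]{BH} says that the links in a Cohen--Macaulay complex have no reduced homology below their dimension.
Hence (3) fails, and the depth decreases.
\end{proof}

By Lemma~\ref{lem:perm} these results translate to permutations.

\begin{corollary}
Let $n\ge4$ and $w\in\Sym_n$.
Over any field, $\Delta_{\frR(w)}$ preserves the Betti numbers of all complexes if and only if $w$ is the identity or $w\ge c_n$ in the right weak order.
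For $1\le r\le n-3$ it preserves the Cohen--Macaulay property in dimension $r$ if and only if $w$ is the identity or $(n+1-l)\cdot w=l$ for all $l\le r$.
\end{corollary}

So exactly $(n-1)!+1$ permutations preserve all Betti numbers.
For $n=6$ these are the $121$ permutations which were found by computer for the projective plane in \cite[\S6]{DJL}.

\section{Outlook}\label{sec:outlook}

The second conjecture in \cite[\S7]{DJL} asserts that the contracted partial shift graph is acyclic.
The nodes of this graph are shifted hypergraphs, and its edges have the form $\Delta(S)\to\Delta(\Delta_{\frR(w)}(S))$.
We point out that this conjecture follows from earlier work.
Murai \cite[Theorem~3.1]{Murai} proved that
\[
|\Delta(S)\cap I|\ \ge\ |\Delta(\Delta_g(S))\cap I|
\]
for every invertible matrix $g$ and every initial segment $I$ of the lexicographic order.
These numbers determine a hypergraph, so the only directed cycles are loops.

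Our counterexamples depend on the matrix, whereas for $n=6$ in characteristic zero the projective plane detects all bad permutations at once.

\begin{question}
Is there, for all large $n$, a single complex on $[n]$ whose Betti numbers are changed by every mixed matrix?
\end{question}

Theorem~\ref{thm:monotone} compares $K$ with $\Delta(K)$ directly and bypasses symmetric shifting.
It therefore leaves the middle inequality of \eqref{eq:chain} untouched.

\begin{question}
Can Proposition~\ref{prop:interpolation} be used to compare $\beta_{i,j}(\Delta^s(K))$ with $\beta_{i,j}(\Delta(K))$?
\end{question}

\end{document}
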